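\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{notation}[Prop]{Notation}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathcal H^{-\ast}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cin}{cin}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Dimension of graded groups via joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dydak attached a dimension $\dim(A)$ to every graded Abelian group $A$ and
showed that it classifies extension properties. We give short proofs of his
theorems, with no countability assumptions:

1. Positive graded groups $A$ and $B$ have the same dimension exactly when
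$\dim_A(X)=\dim_B(X)$ for every pointed compact space $X$.

2. The homology groups of pointed CW complexes $K$ and $L$ have the same
dimension exactly when $SP(K)$ and $SP(L)$ are absolute extensors of the same
compact spaces.

3. The homotopy and the homology of a nilpotent complex with Abelian
fundamental group have the same dimension.

The compacta needed for 1 and 2 are cut out of a cube by a single induction,
which starts from an essential sphere in a join. No realization, splitting, or
union theorem is used. The proof of 3 needs neither localization of spaces nor
mod $p$ homotopy groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{notation}\label{not}
The letters $K$, $L$, $M$ denote pointed CW complexes. We write $H_\ast(K)$
for reduced integral homology, and $SP(K)$ for a CW complex of the homotopy
type of the infinite symmetric product. Compact spaces are Hausdorff, a
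{\bf compactum} is a compact metrizable space, and cohomology is \v Cech
cohomology. The formula $K\in AE(X)$ says that every map from a closed subset
of $X$ to $K$ extends over $X$. Coefficient groups are Abelian.
\end{notation}

A {\bf graded group} is a sequence $A=\{A(n)\}_{n\in\Z}$ of Abelian groups. It
is {\bf positive} if $A(n)=0$ for $n\le 0$. A single group is regarded as a
graded group concentrated in degree $0$. The next two definitions come from
\cite{Dy5}, which builds on Shchepin \cite{S}.

\begin{Def}\label{def.dim}
The {\bf smash product} of graded groups is given by
$$(A\wedge B)(n)=\bigoplus_{i+j=n}A(i)\otimes B(j)\ \oplus
\bigoplus_{i+j=n-1}\Tor(A(i),B(j)).$$
Put $\cin(A)=\inf\{n\mid A(n)\ne0\}\in\Z\cup\{\pm\infty\}$. The
{\bf homological dimension} of $A$ with respect to a group $G$ is
$\dim_G(A)=\cin(A\wedge G)$. We write $\dim(A)\le\dim(B)$ if
$\dim_G(A)\le\dim_G(B)$ for every $G$, and similarly for equality.
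\end{Def}

\begin{Def}\label{def.coh}
Let $X$ be a pointed compact space, and let $F$ run through the closed subsets
containing the base point. The {\bf cohomological dimension} $\dim_G(X)$ is
the supremum of the $n$ for which some $H^n(X,F;G)$ is non-zero. The graded
group $\HH(X)$ has $\bigoplus_F H^{-n}(X,F;\Z)$ in degree $n$. For a graded
group $A$ put $\dim_A(X)=-\cin(\HH(X)\wedge A)$. By \ref{coh} the two
notations agree when $A$ is a group.
\end{Def}

The main theorem of \cite{Dy5} says that the algebraic order
$\dim(A)\le\dim(B)$ is the same as the order detected by compact spaces. It is
stated there for graded groups (Corollary 7.4) and for infinite symmetric
products (Proposition 11.3). We prove these two forms in \ref{main} and
\ref{mainSP}. The other results announced in the abstract of \cite{Dy5} are
obtained on the way, in \ref{coh}, \ref{type} and \ref{hur}.

The difficulty is to produce a compactum that distinguishes two given graded
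groups. In \cite{Dy5} it is supplied by a theorem on realizing homology classes
by compacta \cite{Dy2}. That theorem is combined with Bockstein theory and with
Dranishnikov's theorem that $K\in AE(X)$ implies $SP(K)\in AE(X)$ \cite{Dr1}.
The shortest earlier argument known to us is the one for countable $K$ in
\cite[Proposition 3.7 and Theorem 5.6]{Dy4}. It tests $K$ and $L$ against joins
with a Moore space, an idea we keep. It rests on four substantial results: the
splitting theorem \cite{Dr3}, the countable sum theorem, the union theorem
\cite{Dy3}, and the theorem from \cite{Dr1} just mentioned.

Our proof uses none of these results. Section 5 constructs the compactum
directly, from an elementary lemma about maps into a join. The induction there
is modelled on Dranishnikov's proof of the generalized Eilenberg--Borsuk
theorem \cite{Dr2,Dr3}. The simplification comes from starting it at an
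essential sphere. One compact set then visibly has both the required extension
property and the required failure of extension.

Besides the K\"unneth and universal coefficient formulas, the classical
Hurewicz theorem and the Serre spectral sequence, Sections 2--6 use only the
following textbook facts.

\begin{Prop}[see \cite{Hu}]\label{ane}
Let $F$ be closed in a compact space $Z$, and let $f:F\to K$ be a map.
\par 1. $f$ extends over a closed neighborhood of $F$. Whether it extends over
$Z$ depends only on its homotopy class.
\par 2. $f$ extends over $Z$ if $K$ is contractible, or if $Z=I^N$ and $K$ is
$(N-1)$-connected.
\end{Prop}

Part 1 holds because compact subsets of $K$ lie in finite subcomplexes, which
are ANRs. For the cube in Part 2, extend over a polyhedral neighborhood and
then cell by cell.

\begin{Thm}[see \cite{K}]\label{classical}
Let $F$ be closed in a pointed compact space $X$, and let $G$ be a group.
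\par 1. For every $n$ there is an exact sequence
$$0\to H^n(X,F;\Z)\otimes G\to H^n(X,F;G)\to\Tor(H^{n+1}(X,F;\Z),G)\to0.$$
\par 2. For $n\ge1$, $\dim_G(X)\le n$ if and only if $K(G,n)\in AE(X)$.
\end{Thm}

\begin{Thm}[Dold--Thom \cite{DT}]\label{doldthom}
For connected $K$, the complex $SP(K)$ has the homotopy type of the weak
product of the complexes $K(H_n(K),n)$, $n\ge1$.
\end{Thm}

\begin{Prop}[see {\cite[Chapter II, \S2]{HMR}}]\label{nil}
The fundamental group of a nilpotent complex acts nilpotently on each homology
group of the universal cover.
\end{Prop}

\section{Dimension of graded groups}

This section contains all the algebra we need.

\begin{Prop}\label{formula}
For all graded groups $A$ and $B$,
$$\cin(A\wedge B)=\inf_n\,\bigl(n+\dim_{B(n)}(A)\bigr).$$
In particular $\cin(A\wedge B)$ is non-decreasing as a function of $\dim(A)$,
and $\dim_G(B)=\inf_n\,(n+\dim_G(B(n)))$.
\end{Prop}

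\begin{proof}
By definition $(A\wedge B)(j)=\bigoplus_n(A\wedge B(n))(j-n)$. For the last
formula take $A=G$ and use the commutativity of $\wedge$.
\end{proof}

The next lemma is the only trace of Bockstein theory in the paper. Its proof is
the classical one; compare \cite[\S2]{Dr4}.

\begin{Lem}\label{countable}
Every graded group $A$ has the same dimension as a graded group $A'$ with
countable terms. If $A$ is positive, so is $A'$.
\end{Lem}

\begin{proof}
By \ref{formula} it suffices to treat a single group $H\ne0$. The number
$\dim_G(H)$ depends only on which of $H\otimes G$ and $\Tor(H,G)$ vanish. Let
$T$ be the torsion subgroup of $H$ and let $R=H/T$. Since $R$ is flat,
$\Tor(H,G)=\Tor(T,G)$ and $0\to T\otimes G\to H\otimes G\to R\otimes G\to0$ is
exact. So we may replace $H$ by $R\oplus\bigoplus_pT_p$, where $T_p$ is the
$p$-primary part of $T$, and treat each non-zero summand separately.

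By flatness, $\Tor(R,G)=0$, and $R\otimes G=0$ if and only if $R\otimes C=0$
for all cyclic subgroups $C$ of $G$. The latter means that $G$ is a torsion
group and $pR=R$ whenever $G$ has an element of prime order $p$. Hence $R$ can
be replaced by the ring $\Z[1/p\mid pR=R]$.

If $pT_p=T_p$, then $T_p$ is a direct sum of copies of $\Z/p^\infty$ and can be
replaced by one copy. Otherwise $T_p$ maps onto $\Z/p$, so $T_p\otimes G=0$ if
and only if $pG=G$. Also $T_p$ contains $\Z/p$, so $\Tor(T_p,G)=0$ if and only
if $G$ has no element of order $p$. Hence $T_p$ can be replaced by $\Z/p$.
\end{proof}

Acyclicity can be checked over the prime fields $\Q$ and $\Z/p$. This is well
known; compare \cite{B}.

\begin{Lem}\label{fields}
Let $C$ be a free chain complex and $G$ a group. Then $C\otimes G$ is acyclic
if and only if $C\otimes k$ is acyclic for every prime field $k$ with
$G\wedge k\ne0$.
\end{Lem}

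\begin{proof}
Let $P$ be a two-term free resolution of $G$. The free complex $C\otimes P$ has
the same homology as $C\otimes G$. A non-zero group $H$ has $H\otimes\Q\ne0$ or
$\Tor(H,\Z/p)\ne0$ for some $p$. So $C\otimes P$ is acyclic if and only if
$C\otimes P\otimes k$ is acyclic for every prime field $k$. The homology of the
latter complex is $H_\ast(C\otimes k)\otimes_k(G\wedge k)$.
\end{proof}

\section{Cohomological dimension and absolute extensors}

Here we translate between graded groups and extension properties, as in
Section 5 of \cite{Dy5}.

\begin{Prop}\label{coh}
Let $X$ be a pointed compact space, $G$ a group, and $A$, $B$ graded groups.
\par 1. $\dim_G(X)=-\dim_G(\HH(X))$.
\par 2. $\dim_A(X)=\sup_n\,(\dim_{A(n)}(X)-n)$. Thus $\dim_A(X)\le0$ exactly
when $\dim_{A(n)}(X)\le n$ for all $n$.
\par 3. If $\dim(A)\le\dim(B)$, then $\dim_A(X)\ge\dim_B(X)$.
\end{Prop}

\begin{proof}
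By \ref{classical}, $(\HH(X)\wedge G)(-n)\ne0$ if and only if some $H^n(X,F;G)$
is non-zero. This gives 1). Parts 2) and 3) follow from 1) and \ref{formula}.
\end{proof}

Part 1 has the following immediate consequence.

\begin{Cor}\label{type}
Pointed compact spaces $X$ and $Y$ satisfy $\dim_G(X)=\dim_G(Y)$ for all $G$ if
and only if $\dim(\HH(X))=\dim(\HH(Y))$.
\end{Cor}

\begin{Def}\label{def.KA}
For a positive graded group $A$, let $K(A)$ be the {\bf weak product}
$\bigcup_m\prod_{n=1}^mK(A(n),n)$.
\end{Def}

The complex $K(A)$ is connected, $\pi_\ast(K(A))=A$, and the fundamental group
acts trivially on the homotopy groups. If the terms of $A$ are countable, we
take $K(A)$ countable.

\begin{Prop}\label{KA}
Let $X$ be a pointed compact space.
\par 1. For positive $A$, $K(A)\in AE(X)$ if and only if $\dim_A(X)\le0$.
\par 2. For connected $K$, $SP(K)\in AE(X)$ if and only if
$\dim_{H_\ast(K)}(X)\le0$.
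\end{Prop}

\begin{proof}
Each factor is a retract of $K(A)$, and each compact subset of $K(A)$ lies in a
finite subproduct. So $K(A)\in AE(X)$ if and only if $K(A(n),n)\in AE(X)$ for
all $n\ge1$. Now 1) follows from \ref{classical} and \ref{coh}, and 2) follows
from 1) and \ref{doldthom}.
\end{proof}

\section{The Hurewicz theorem for dimension}

The theorem of this section is Corollary 7.2 of \cite{Dy5}. Earlier forms are
due to Dranishnikov \cite{Dr1} and Shchepin \cite{S}. The proof in \cite{Dy5}
goes through the Bockstein groups case by case, using localization of spaces
and the mod $p$ Hurewicz theorem of \cite{N}. We treat all coefficient groups
at once, by Serre's method of killing homotopy groups.

\begin{Lem}\label{acyclic}
Let $H$ be an Abelian group and $k$ a prime field. If $H\wedge k=0$, then
$K(H,n)$ is $k$-acyclic for every $n\ge1$.
\end{Lem}

\begin{proof}
Let $n=1$. If $k=\Q$, then $H$ is a direct limit of finite groups. If $k=\Z/p$,
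then $H$ is a $\Z[1/p]$-module. It is therefore a direct limit of finite sums
of copies of $\Z[1/p]$ and of finite cyclic groups of order prime to $p$. In
both cases these groups are $k$-acyclic, and so is $H$. For $n>1$ use induction
and the spectral sequence of the path fibration over $K(H,n)$, whose fiber is
$K(H,n-1)$.
\end{proof}

\begin{Thm}\label{hur}
If $K$ is a connected nilpotent complex and $\pi_1(K)$ is Abelian, then
$$\dim(\pi_\ast(K))=\dim(H_\ast(K)).$$
\end{Thm}

\begin{proof}
Fix $G$. Write $\pi_n=\pi_n(K)$, and let $K_n$ be the $(n-1)$-connected cover
of $K$, so that $K_1=K$. We claim:

\smallskip
\noindent$(\ast)$ \emph{If $\pi_n\wedge G=0$, then $K_{n+1}\to K_n$ induces an
isomorphism of homology with coefficients in $G$.}
\smallskip

By \ref{fields}, applied to the mapping cone, it suffices to prove this with
coefficients in a prime field $k$ such that $G\wedge k\ne0$. The same lemma,
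applied to a free resolution of $\pi_n$, gives $\pi_n\wedge k=0$. So
$W=K(\pi_n,n)$ is $k$-acyclic by \ref{acyclic}. In unreduced homology, a
constant system $V$ of $k$-vector spaces on $W$ therefore has two properties:
$H_j(W;V)=0$ for $j>0$, and $V\to H_0(W;V)$ is bijective. By the long exact
sequence, this pair of properties passes to extensions of coefficient systems.

Consider the fibration $K_{n+1}\to K_n\to W$. The systems $H_q(K_{n+1};k)$ are
constant if $n>1$. If $n=1$, they have finite filtrations with constant
quotients, by \ref{nil} and universal coefficients. So the Serre spectral
sequence is concentrated in the column $j=0$, and $(\ast)$ follows.

If $\pi_n\wedge G=0$ for all $n$, then $(\ast)$ gives $H_\ast(K)\wedge G=0$, and
both dimensions are infinite. Otherwise take the least $n$ with
$\pi_n\wedge G\ne0$. By $(\ast)$, replacing $K$ by $K_n$ changes neither
$\dim_G(H_\ast(K))$ nor $\dim_G(\pi_\ast(K))$. Both $H_\ast(K_n)$ and
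$\pi_\ast(K_n)$ vanish below degree $n$ and equal $\pi_n$ in degree $n$. So
both have $G$-dimension $n$ if $\pi_n\otimes G\ne0$. If $\pi_n\otimes G=0$,
then $\Tor(\pi_n,G)\ne0$, and both have $G$-dimension $n+1$.
\end{proof}

\section{Compacta from joins}

We write $CK$ for the unreduced cone over $K$, and use the following model of
the {\bf join}:
$$K\ast M=(K\times CM)\cup(CK\times M)\subset CK\times CM.$$
It has the homotopy type of $\Sigma(K\wedge M)$. Products carry the CW
topology. This does not affect the continuity of maps defined on compact
spaces.

\begin{Def}\label{def.join}
Let $F$ and $E$ be closed in a compact space $Z$, and let $f:F\to K$ and
$g:E\to M$ be maps. Extend them to $u:F\cup E\to CK$ and $v:F\cup E\to CM$. The
homotopy class of $(u,v):F\cup E\to K\ast M$ is denoted by $f\ast g$.
\end{Def}

This class does not depend on the choices. Indeed, the cones are contractible,
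so two choices of $u$ are homotopic rel $F$, and two choices of $v$ are
homotopic rel $E$. The resulting homotopy of $(u,v)$ stays in $K\ast M$.

Every map $(u,v):Z\to K\ast M$ represents a class of this form. The closed sets
$u^{-1}(K)$ and $v^{-1}(M)$ cover $Z$, and one restricts $u$ and $v$ to them.
This way of viewing maps into a join also underlies \cite{Dr3} and \cite{Dy3}.

\begin{Lem}\label{cover}
The class $f\ast g$ extends over $Z$ if and only if $Z=F'\cup E'$ for some
closed sets $F'\supset F$ and $E'\supset E$ such that $f$ extends over $F'$ and
$g$ extends over $E'$.
\end{Lem}

\begin{proof}
If $f\ast g$ extends, then by \ref{ane} a representative as in \ref{def.join}
extends to a map $(u,v):Z\to K\ast M$. Take $F'=u^{-1}(K)$ and $E'=v^{-1}(M)$.
Conversely, if $f'$ and $g'$ are extensions over $F'$ and $E'$, then
$f'\ast g'$ is defined on $Z$ and restricts to $f\ast g$.
\end{proof}

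The next theorem is essentially Proposition 3.7 of \cite{Dy4}. We prove it by
applying each direction of \ref{cover} once.

\begin{Thm}\label{join}
Let $K$ be countable and $N\ge2$. Suppose that $K\ast M$ is $(N-1)$-connected
and $\pi_{N-1}(L\ast M)\ne0$. Then there is a compactum $X\subset I^N$ with
$K\in AE(X)$ and $L\notin AE(X)$.
\end{Thm}

\begin{proof}
Choose an essential map $\partial I^N\to L\ast M$. Write its class as
$h\ast g_0$, where $h:F\to L$, $g_0:E_0\to M$ and $F\cup E_0=\partial I^N$.
Thus $h\ast g_0$ does not extend over $I^N$.

There are countably many finite unions of dyadic subcubes of $I^N$. Each of
them has countably many homotopy classes of maps to $K$. List representatives
of all these classes as $f_i:P_i\to K$, $i\ge1$.

Suppose a closed set $E_{i-1}\subset I^N$ and a map $g_{i-1}:E_{i-1}\to M$ have
been constructed. The class $f_i\ast g_{i-1}$ extends over $I^N$, because
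$K\ast M$ is $(N-1)$-connected. By \ref{cover}, $I^N=P_i'\cup E_i'$, where
$f_i$ extends over the closed set $P_i'$ and $g_{i-1}$ extends over the closed
set $E_i'$. Extend the latter map further, to $g_i:E_i\to M$, where $E_i$ is a
closed neighborhood of $E_i'$ in $I^N$. Put
$$X=I^N\setminus\bigcup_{i\ge1}\Int E_i.$$

\emph{Proof that $K\in AE(X)$.} Let $f$ map a closed subset $Y$ of $X$ to $K$.
It extends over a neighborhood of $Y$ in $I^N$, hence over a finite union of
dyadic cubes containing $Y$. So $f$ is homotopic to $f_i|Y$ for some $i$. The
map $f_i$ extends over $P_i'$, and $P_i'\supset I^N\setminus E_i'\supset X$. By
\ref{ane}, $f$ extends over $X$.

\emph{Proof that $L\notin AE(X)$.} Otherwise $h$ extends over $F\cup X$, hence
over a closed neighborhood $V$ of $F\cup X$ in $I^N$. The compact set
$I^N\setminus\Int V$ is covered by the increasing open sets $\Int E_i$. So
$I^N=V\cup E_i$ for some $i$. Since $g_0$ extends over $E_i$, Lemma \ref{cover}
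shows that $h\ast g_0$ extends over $I^N$. This is a contradiction.
\end{proof}

\begin{Cor}\label{test}
Let $K$ and $L$ be connected, with $K$ countable. If
$$m=\dim_G(H_\ast(L))<\dim_G(H_\ast(K))$$
for some group $G$, then there is a compactum $X\subset I^{m+3}$ with
$K\in AE(X)$ and $L\notin AE(X)$.
\end{Cor}

\begin{proof}
Let $M=M(G,1)$ be a connected complex with $H_1(M)=G$ and no other reduced
homology. The join $K\ast M$ is simply connected, and
$H_{j+2}(K\ast M)\cong(H_\ast(K)\wedge G)(j)$ by the K\"unneth formula. The same
holds for $L$. By the classical Hurewicz theorem, $K\ast M$ is
$(m+2)$-connected and $\pi_{m+2}(L\ast M)\ne0$. Apply \ref{join} with $N=m+3$.
\end{proof}

\begin{Rem}
The choice $K=K(\Q,1)$, $L=K(\Z/p,1)$, $G=\Z/p$ gives a compactum
$X\subset I^4$ with $\dim_\Q(X)\le1<\dim_{\Z/p}(X)$. These are the
inequalities satisfied by Pontryagin's surface.
\end{Rem}

\section{Geometric meaning of dimension}

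We can now prove both forms of the main theorem.

\begin{Thm}\label{main}
For positive graded groups $A$ and $B$, each of these statements implies the
others:
\par 1. $\dim(A)\le\dim(B)$.
\par 2. Every pointed compact space $X$ has $\dim_A(X)\ge\dim_B(X)$.
\par 3. Every finite-dimensional pointed compactum $X$ has
$\dim_A(X)\ge\dim_B(X)$.
\par 4. Every finite-dimensional pointed compactum $X$ with $\dim_A(X)\le0$
has $\dim_B(X)\le0$.

In particular, $\dim(A)=\dim(B)$ exactly when the functions $\dim_A$ and
$\dim_B$ agree on pointed compact spaces.
\end{Thm}

\begin{proof}
1)$\implies$2) is Part 3 of \ref{coh}, and 2)$\implies$3)$\implies$4) is
trivial.

4)$\implies$1). By \ref{countable} and Part 3 of \ref{coh}, we may assume that
the terms of $A$ are countable. Suppose $\dim_G(B)<\dim_G(A)$ for some $G$. By
\ref{hur},
$$\dim_G(H_\ast(K(B)))<\dim_G(H_\ast(K(A))).$$
So \ref{test} gives a compactum $X$ in a cube with $K(A)\in AE(X)$ and
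$K(B)\notin AE(X)$. It is not empty; choose a base point. By \ref{KA},
$\dim_A(X)\le0<\dim_B(X)$, which contradicts 4).
\end{proof}

\begin{Thm}\label{mainSP}
For arbitrary pointed CW complexes $K$ and $L$, each of these statements
implies the others:
\par 1. $\dim(H_\ast(K))\le\dim(H_\ast(L))$.
\par 2. $SP(K)\in AE(X)$ implies $SP(L)\in AE(X)$ for every compact space $X$.
\par 3. The same implication holds for every finite-dimensional compactum $X$.

In particular, $\dim(H_\ast(K))=\dim(H_\ast(L))$ exactly when $SP(K)$ and
$SP(L)$ have the same extension type.
\end{Thm}

\begin{proof}
If $K$ and $L$ are connected, this is \ref{main} combined with Part 2 of
\ref{KA}. If $K$ is connected and $L$ is not, all three statements fail: take
$G=\Z$ and $X=I$.

If $K$ is not connected, all three hold. Indeed, $\dim_G(H_\ast(K))=0$ for
$G\ne0$, which gives 1). The complex $SP(K)$ is not connected either, so
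$SP(K)\in AE(X)$ forces $X$ to be zero-dimensional. A map from a closed subset
of such an $X$ to $SP(L)$ extends over a clopen neighborhood, and then by a
constant over $X$.
\end{proof}

\section{Applications}

Proposition 11.3 of \cite{Dy5} lists two more descriptions of the equality
$\dim(H_\ast(K))=\dim(H_\ast(L))$. One of them concerns the complexes
themselves rather than their symmetric products. To pass between the two we
quote the same geometric results as \cite{Dy5} does. They have not been used
above.

\begin{Thm}\label{geom}
Let $K$ be connected and let $X$ be a finite-dimensional compactum.
\par 1. {\rm(\cite{Dr1})} If $K\in AE(X)$, then $SP(K)\in AE(X)$.
\par 2. {\rm(\cite[Theorem G]{Dy1})} If $K(\pi_n(K),n)\in AE(X)$ for all
$n\ge1$, then $K\in AE(X)$.
\end{Thm}

For simply connected $K$ the next statement is Dranishnikov's Hurewicz theorem
\cite{Dr1}; see also \cite[Theorem 7.5]{Dy5}.

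\begin{Cor}\label{dran}
Let $K$ be a connected nilpotent complex with Abelian fundamental group, and
let $X$ be a finite-dimensional pointed compactum. Then
$$K\in AE(X)\iff SP(K)\in AE(X)\iff\dim_{\pi_\ast(K)}(X)\le0.$$
\end{Cor}

\begin{proof}
The last two conditions are equivalent by \ref{KA}, \ref{hur} and \ref{coh}.
The first implies the second, and the third implies the first, by \ref{geom}.
\end{proof}

\begin{Cor}\label{four}
For pointed CW complexes $K$ and $L$, the equality
$\dim(H_\ast(K))=\dim(H_\ast(L))$ is equivalent to each of the following:
\par 1. $\cin(H_\ast(K\wedge M))=\cin(H_\ast(L\wedge M))$ for every $M$.
\par 2. For some $n\ge2$, the complexes $\Sigma^nK$ and $\Sigma^nL$ are
absolute extensors of the same finite-dimensional compacta.
\end{Cor}

\begin{proof}
The K\"unneth formula gives $H_\ast(K\wedge M)\cong H_\ast(K)\wedge H_\ast(M)$.
So the equality implies 1) by \ref{formula}, and the converse follows by taking
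$M=M(G,1)$. For $n\ge2$, the $n$-fold suspension makes a complex simply
connected and adds $n$ to each $\dim_G$. So the equality is equivalent to 2) by
\ref{dran} and \ref{mainSP}.
\end{proof}

\begin{thebibliography}{HMR}

\bibitem[B]{B} A.~K.~Bousfield, \emph{Types of acyclicity}, J. Pure Appl.
Algebra 4 (1974), 293--298.

\bibitem[DT]{DT} A.~Dold and R.~Thom, \emph{Quasifaserungen und unendliche
symmetrische Produkte}, Ann. of Math. 67 (1958), 239--281.

\bibitem[Dr1]{Dr1} A.~N.~Dranishnikov, \emph{Extension of mappings into
CW-complexes}, Math. USSR-Sb. 74 (1993), 47--56.

\bibitem[Dr2]{Dr2} A.~N.~Dranishnikov, \emph{The Eilenberg--Borsuk theorem for
mappings into an arbitrary complex}, Russian Acad. Sci. Sb. Math. 81 (1995),
467--475.

\bibitem[Dr3]{Dr3} A.~N.~Dranishnikov, \emph{On the mapping intersection
problem}, Pacific J. Math. 173 (1996), 403--412.

\bibitem[Dr4]{Dr4} A.~N.~Dranishnikov, \emph{Cohomological dimension theory of
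compact metric spaces}, arXiv:math/0501523.

\bibitem[Dy1]{Dy1} J.~Dydak, \emph{Cohomological dimension and metrizable
spaces}, Trans. Amer. Math. Soc. 337 (1993), 219--234.

\bibitem[Dy2]{Dy2} J.~Dydak, \emph{Realizing dimension functions via homology},
Topology Appl. 65 (1995), 1--7.

\bibitem[Dy3]{Dy3} J.~Dydak, \emph{Cohomological dimension and metrizable
spaces. II}, Trans. Amer. Math. Soc. 348 (1996), 1647--1661.

\bibitem[Dy4]{Dy4} J.~Dydak, \emph{Extension theory of infinite symmetric
products}, arXiv:math/0404332 (statement numbers refer to this version).

\bibitem[Dy5]{Dy5} J.~Dydak, \emph{Algebra of dimension theory},
arXiv:math/0404331 (statement numbers refer to this version).

\bibitem[HMR]{HMR} P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of
nilpotent groups and spaces}, North-Holland, 1975.

\bibitem[Hu]{Hu} S.-T.~Hu, \emph{Theory of retracts}, Wayne State University
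Press, 1965.

\bibitem[K]{K} V.~I.~Kuzminov, \emph{Homological dimension theory}, Russian
Math. Surveys 23 (1968), 1--45.

\bibitem[N]{N} J.~A.~Neisendorfer, \emph{Primary homotopy theory}, Mem. Amer.
Math. Soc. 232 (1980).

\bibitem[S]{S} E.~V.~Shchepin, \emph{Arithmetic of dimension theory}, Russian
Math. Surveys 53 (1998), 975--1069.

\end{thebibliography}

\end{document}
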